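\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Simulation of Quantum Channels with a Size Constrained Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Any implementation of a noisy quantum channel discards an environment, whose
smallest possible dimension is the Kraus rank. This paper determines how far
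the Kraus rank can be reduced when the output only has to be approximately
correct for every input, and the input may be entangled with a reference
system of limited size. For many uses of an arbitrary channel, a single-letter
formula is proved for the optimal trade-off between the rates of the environment
and of the reference, together with the strong converse. For mixed unitary
channels, the same formula gives the optimal rate of classical random numbers.
For a single use, every channel in dimension $d$ is shown to be approximable
within a factor $1\pm\varepsilon$ by a channel with $O(d/\varepsilon^2)$ Kraus
operators. This removes the logarithmic factor from the theorem of Lancien and
Winter, and a matching lower bound is given.
\end{abstract}

\section{Introduction}

A quantum channel is an isometry from an input system $A$ to an output system
$B$ and an environment $E$, followed by discarding $E$. The smallest possible
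dimension of $E$ is the Kraus rank of the channel, and it can be as large as
$|A||B|$. When the channel applies a randomly chosen unitary, the environment
may be taken to be the random number that selects the unitary. The best known
example is the encryption of $n$ qubits, which requires $2n$ random bits if it
is to be exact \cite{amtw}. Hayden, Leung, Shor, and Winter \cite{hlsw} found
that about $n$ bits suffice if a small error is allowed and the input is not
entangled with another system. Aubrun \cite{aubrun} sharpened their result to
$O(d/\varepsilon^2)$ unitaries in dimension $d$. Limited entanglement with the
adversary was treated in \cite{desrosiers}, and twirling channels in
\cite{lancien-majenz}.

Lancien and Winter \cite{lancien-winter} posed the corresponding problem for an
arbitrary channel: how many Kraus operators are needed to approximate the
output for every input? They proved that order $d\log d$ operators suffice,
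where $d=\max[|A|,|B|]$, and that order $d$ can be necessary. They removed the
logarithm when all outputs of the channel are highly mixed, and the general
case was left open.

For $n$ uses of a given channel, the gap between the known bounds is
exponential in $n$. The theorem of \cite{lancien-winter} gives the rate
$\log d$, which does not depend on the channel. Compressing the environment by
a universal source code gives the rate $\max_\rho H(E)$, the largest entropy
exchange \cite{schumacher}. In the other direction, the entropic lower bound in
\cite{lancien-winter} is $\max_\rho|H(A)-H(B)|$. To our knowledge, the optimal
rate for a general channel has not been determined.

In this paper, we solve both problems. We also let the input be entangled with
a reference system whose rate $q$ is a parameter. The setting of
\cite{lancien-winter} is the extreme case $q=0$, and approximation in the
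diamond norm is the other extreme. We show that the optimal rate of the
environment is
\[
\max_\rho\ \max\big\{\min[H(E),\,H(B)+q],\ H(E|B)\big\}.
\]
In particular, neither of the two upper bounds above is tight in general, and
neither is their minimum.

The direct part has two steps. First, the channel is split into a part whose
environment is already small and a part whose output is small. Second, the
Kraus rank of the latter part is reduced by a random walk on Hermitian
matrices. This walk is a matrix version of the edge walk of Lovett and Meka
\cite{lovett-meka}. Repeated reduction by a constant factor is a standard method
of sparsification \cite{talagrand,reis-rothvoss}, and moving to the boundary
of the semidefinite cone under linear constraints is the classical way to lower
the rank of a matrix \cite{barvinok}. Our main technical contributions are two
Gaussian estimates that control the error of the walk for all inputs at once.

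Some related problems should be distinguished from ours. The randomness needed
to simulate a classical channel was determined by Steinberg and Verd\'u
\cite{steinberg-verdu}. Channel resolvability \cite{han-verdu} and quantum soft
covering \cite{atif} approximate one output state by using an input of small
rank, whereas our simulator must work for every input. The quantity
$\max_\rho H(E|B)$ is the thermodynamic capacity of Faist, Berta, and Brand\~ao
\cite{faist} for trivial Hamiltonians. Their problem concerns work rather than
the size of the environment, but our use of Schur--Weyl projectors follows
their construction of universal conditionally typical projectors.

Section \ref{sec:main} contains the definitions, the main results, and
examples. Section \ref{sec:walk} develops the reduction of the Kraus rank.
The main results are proved in Section \ref{sec:proofs}, and Section
\ref{sec:conclusion} lists remaining questions. Proofs of the lemmas are
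collected in the Appendices.

\section{Problem Formulation and Main Results}
\label{sec:main}

\subsection{Problem Formulation}

All Hilbert spaces are finite dimensional, and logarithms are natural.
We write $\|\cdot\|$, $\|\cdot\|_1$, and $\|\cdot\|_2$ for the operator, trace,
and Hilbert--Schmidt norms, and $P^\perp=I-P$ for a projector $P$. The letter
$C$ denotes a universal constant that may change from line to line. The symbol
$\poly(n)$ denotes a polynomial that may depend on the channel and on $q$.

For a completely positive map $\cM$, let $\kappa(\cM)$ be its Kraus rank, i.e.,
the least $r$ such that $\cM(\rho)=\sum_{j=1}^rK_j\rho K_j^\dagger$. A channel
is a trace preserving completely positive map. We fix a channel
$\cN(\rho)=\Tr_EV\rho V^\dagger$, where $V:A\to B\otimes E$ is an isometry. For
an input state $\rho$, we write $H(A)$ for its von Neumann entropy, and $H(B)$
and $H(E)$ for the entropies of the marginals of $V\rho V^\dagger$. Then
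\[
H(E|B)=H(A)-H(B).
\]

The accuracy of a simulation is measured by
\[
d_k(\cM,\cM')=\frac12\max_\rho
\big\|(\id_k\otimes\cM)(\rho)-(\id_k\otimes\cM')(\rho)\big\|_1 ,
\]
where $\rho$ ranges over the states on $\CC^k\otimes A$. By convexity, it
suffices to consider pure states. If $\cM(\rho)=\Tr_EW\rho W^\dagger$ and
$\cM'(\rho)=\Tr_EW'\rho W'^\dagger$, then for every $k$
\begin{equation}
\label{eq:stinespring}
d_k(\cM,\cM')\le\tfrac12(\|W\|+\|W'\|)\,\|W-W'\|.
\end{equation}

\begin{definition}
Let $q\ge0$, $0\le\varepsilon<1$, and $k_n=\lceil e^{nq}\rceil$. A rate $R$ is
\emph{$(q,\varepsilon)$-achievable} if there are channels $\cN_n$ from
$A^{\otimes n}$ to $B^{\otimes n}$ such that
\begin{align}
\limsup_{n\to\infty}d_{k_n}(\cN_n,\cN^{\otimes n})&\le\varepsilon,
\label{eq:def-error}\\
\limsup_{n\to\infty}\frac1n\log\kappa(\cN_n)&\le R.
\label{eq:def-rate}
\end{align}
The infimum of such rates is denoted by $R_\varepsilon(q)$.
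\end{definition}

\subsection{Statements of General Results}

We begin with the characterization of the optimal rate.

\begin{theorem}
\label{thm:rate}
Let
\begin{equation}
\label{eq:formula}
R^*(q)=\max_\rho\ \max\big\{\min[H(E),\,H(B)+q],\ H(E|B)\big\},
\end{equation}
where $\rho$ ranges over the states on a single copy of $A$. Then
$R_\varepsilon(q)=R^*(q)$ for every channel $\cN$, every $q\ge0$, and every
$0\le\varepsilon<1$.
\end{theorem}
\begin{IEEEproof}
The proof is in Sections \ref{sec:direct} and \ref{sec:converse}.
\end{IEEEproof}

The first term in Eq.~(\ref{eq:formula}) is the entropy that the channel
creates from a generic pure input. The second term is the entropy that it
removes from a mixed input. The environment has to be large enough for each
of these two tasks, and the theorem says that nothing more is needed.

\begin{remark}
The functions $H(B)$, $H(E)$, and $H(E|B)$ are concave in $\rho$. Hence
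$R^*(q)$ is the larger of the values of two concave maximization problems.
Since it does not depend on $\varepsilon$, the strong converse holds.
\end{remark}

We always have $H(E|B)\le H(E)\le H(B)+\log|A|$. Thus the two extreme cases
read as follows.

\begin{corollary}
Without a reference system, the optimal rate is
\[
R^*(0)=\max\Big\{\max_\rho\min[H(B),H(E)],\ \max_\rho H(E|B)\Big\}.
\]
For $q\ge\log|A|$, which corresponds to the diamond norm, the optimal rate is
the source coding rate $\max_\rho H(E)$.
\end{corollary}

For a mixed unitary channel, the optimal environment can be a classical
uniform random number.

\begin{theorem}
\label{thm:unitary}
Let $\cN(\rho)=\sum_{u\in\mathcal U}p(u)U_u\rho U_u^\dagger$ with finitely many
unitaries $U_u$, and let $R>R^*(q)$. Then there are channels $\cN_n$ with
$d_{k_n}(\cN_n,\cN^{\otimes n})\to0$, each of which is a uniform mixture of
$\lceil e^{nR}\rceil$ unitaries of the form
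$U_{u_1}\otimes\cdots\otimes U_{u_n}$. Conversely, no mixtures of
$\lceil e^{nR}\rceil$ unitaries with $R<R^*(q)$ satisfy
Eq.~(\ref{eq:def-error}) for any $\varepsilon<1$.
\end{theorem}
\begin{IEEEproof}
The proof is in Section \ref{sec:unitary}.
\end{IEEEproof}

Our last result determines the worst case for a single use, up to a universal
constant.

\begin{theorem}
\label{thm:one-shot}
Let $k\ge1$ and $0<\varepsilon\le1/2$, and put
\[
r^*=\min\left[\,|A||B|,\ \frac{k(|A|+|B|)}{\varepsilon^2}\,\right].
\]
For every channel $\cN$, there is a channel $\hat\cN$ with
$\kappa(\hat\cN)\le Cr^*$ and $\hat\cN(I)=\cN(I)$ such that
\begin{equation}
\label{eq:order}
(1-\varepsilon)(\id_k\otimes\cN)(\rho)\le(\id_k\otimes\hat\cN)(\rho)
\le(1+\varepsilon)(\id_k\otimes\cN)(\rho)
\end{equation}
for all states $\rho$ on $\CC^k\otimes A$. Conversely, if
$\cN(\rho)=(\Tr\rho)I/|B|$, then every completely positive map $\hat\cN$
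satisfying Eq.~(\ref{eq:order}) has $\kappa(\hat\cN)\ge r^*/128$.
\end{theorem}
\begin{IEEEproof}
The proof is in Section \ref{sec:one-shot}.
\end{IEEEproof}

\begin{remark}
For $k=1$, the main theorem of \cite{lancien-winter} uses
$O(d\,\varepsilon^{-2}\log(|E|/\varepsilon))$ Kraus operators, and its operator
inequality has an additional error term $\varepsilon I/|B|$. Theorem
\ref{thm:one-shot} removes both the logarithm and this term. Moreover,
$\hat\cN$ is exactly trace preserving, and it is unital whenever $\cN$ is.
\end{remark}

\subsection{Numerical Examples}

Consider the qubit Pauli channel with error distribution $p$. The diagonal of
the environment state is $p$, so $H(E)\le H(p)$. We also have $H(B)\le\log2$,
and both bounds are attained at $\rho=I/2$. Since the channel is unital,
$H(E|B)\le0$. Hence
\[
R^*(q)=\min[H(p),\ \log2+q].
\]
For uniform $p$, this interpolates between the one bit per qubit of
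\cite{hlsw} and the two bits per qubit of \cite{amtw}.

The erasure channel shows that each entropy in Eq.~(\ref{eq:formula}) is
needed. Let the input dimension be $d$, let the erasure probability be $p$, and
let $h$ be the binary entropy. Then
\[
H(B)=h(p)+(1-p)H(A),\qquad H(E)=h(p)+pH(A),\qquad H(E|B)=pH(A)-h(p).
\]
All three are maximized by $H(A)=\log d$. Table \ref{table} gives the values
for $d=16$ and $q=0$. In its last two rows, the optimal rate is smaller than
both the source coding rate $H(E)$ and the rate $\log_217\approx4.087$ bits
obtained from \cite{lancien-winter}.

\begin{table}[ht]
\centering
\caption{Erasure channel with $d=16$, in bits per use.}
\label{table}
\begin{tabular}{c|ccc|c}
$p$ & $H(E)$ & $H(B)$ & $H(E|B)$ & $R^*(0)$\\ \hline
$0.25$ & $1.811$ & $3.811$ & $0.189$ & $1.811$\\
$0.60$ & $3.371$ & $2.571$ & $1.429$ & $2.571$\\
$0.90$ & $4.069$ & $0.869$ & $3.131$ & $3.131$
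\end{tabular}
\end{table}

\section{Kraus Rank Reduction by Random Walk}
\label{sec:walk}

This section prepares the tools for the direct parts of Theorems
\ref{thm:rate} and \ref{thm:one-shot}. Let $\cM$ be a completely positive map
with Kraus operators $K_1,\ldots,K_r:A\to B$. For an $r\times r$ Hermitian
matrix $Y$, let
\[
\cM_Y(\rho)=\sum_{j,l}Y_{jl}K_j\rho K_l^\dagger .
\]
If $I+Y\ge0$, then $\cM_{I+Y}=\cM+\cM_Y$ is completely positive, and its Kraus
rank is at most $\rank(I+Y)$. We therefore look for $Y$ such that $I+Y$ has a
large kernel while $\cM_Y$ is small.

We regard the Hermitian matrices as a real Euclidean space of dimension $r^2$
with inner product $\Tr XY$. Let $G$ be a standard Gaussian vector in this
space.

\begin{lemma}
\label{lem:walk}
Let $\varphi$ be a seminorm on the $r\times r$ Hermitian matrices, and let $\cF$
be a subspace of codimension at most $r^2/8$. Then there is $Y\in\cF$ such that
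\[
I+Y\ge0,\qquad \rank(I+Y)\le\frac{3r}{4},\qquad
\varphi(Y)\le\frac{32}{\sqrt r}\,\E\varphi(G).
\]
\end{lemma}
\begin{IEEEproof}
The proof is in Appendix \ref{app:walk}.
\end{IEEEproof}

For $\psi\in\CC^k\otimes A$, let $\Psi(\psi)$ be the $k|B|\times r$ matrix whose
$j$th column is $(I\otimes K_j)\psi$. Then
\[
(\id_k\otimes\cM_Y)(\psi\psi^\dagger)=\Psi(\psi)Y\Psi(\psi)^\dagger .
\]
We use two seminorms. The first one measures the relative error:
\[
\varphi_{\rm rel}(Y)=\sup\left\{\frac{|w^\dagger Yw|}{w^\dagger w}:\
w=\Psi(\psi)^\dagger y\ne0,\ \psi\in\CC^k\otimes A,\ y\in\CC^k\otimes B\right\}.
\]
If $\varphi_{\rm rel}(Y)\le\eta$, then every state $\rho$ satisfies
\begin{equation}
\label{eq:rel}
-\eta(\id_k\otimes\cM)(\rho)\le(\id_k\otimes\cM_Y)(\rho)
\le\eta(\id_k\otimes\cM)(\rho).
\end{equation}
The second one is
\[
\varphi_{\rm tr}(Y)=\max_{\|\psi\|=1}\|\Psi(\psi)Y\Psi(\psi)^\dagger\|_1 ,
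\]
so that $d_k(\cM_{I+Y},\cM)=\varphi_{\rm tr}(Y)/2$.

\begin{lemma}
\label{lem:rel}
For every nonzero $\cM$, we have
$\E\varphi_{\rm rel}(G)\le C\sqrt{k(|A|+|B|)}$.
\end{lemma}
\begin{IEEEproof}
The proof is in Appendix \ref{app:rel}.
\end{IEEEproof}

\begin{lemma}
\label{lem:tr}
Let
\[
\Lambda=\big(k|B|+\|\cM(I)\|\big)\log^3(2k|A||B|).
\]
If $\Tr\cM(\rho)\le4$ for all states $\rho$, then
$\E\varphi_{\rm tr}(G)\le C\sqrt\Lambda$.
\end{lemma}
\begin{IEEEproof}
The proof is in Appendix \ref{app:tr}.
\end{IEEEproof}

\begin{corollary}
\label{cor:tr}
Suppose that $\Tr\cM(\rho)\le2$ for all states $\rho$, and let
$0<\varepsilon\le1$. Then there is a completely positive map $\hat\cM$ with
$d_k(\hat\cM,\cM)\le\varepsilon$ and
$\kappa(\hat\cM)\le C\Lambda/\varepsilon^2$.
\end{corollary}
\begin{IEEEproof}
Let $r_0=C_1\Lambda/\varepsilon^2$ with a large universal constant $C_1$, so that
in particular $r_0\ge3|B|$. Start from $\cM'=\cM$. While
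$r=\kappa(\cM')>r_0$, apply Lemma \ref{lem:walk} to the seminorm
$\varphi_{\rm tr}$ of $\cM'$ and to $\cF=\{Y:\cM'_Y(I)=0\}$, and replace $\cM'$
by $\cM'_{I+Y}$. The codimension of $\cF$ is at most $|B|^2\le r^2/8$. By the
choice of $\cF$, the value of $\Lambda$ never changes.

As long as the trace condition of Lemma \ref{lem:tr} holds, a step at rank $r$
moves the map by at most $C\sqrt{\Lambda/r}$ in $d_k$. The ranks at which steps
are made exceed $r_0$, and each is at most $3/4$ of the preceding one. So the
accumulated distance is at every stage at most
\[
C\sqrt{\Lambda/r_0}\,\sum_{i\ge0}(3/4)^{i/2}\le\varepsilon .
\]
This gives $\Tr\cM'(\rho)\le2+2\varepsilon\le4$, and so the trace condition is
maintained by induction.
\end{IEEEproof}

Apart from $\|\cM(I)\|$, the input dimension enters Corollary \ref{cor:tr}
only through a logarithm. This is why Eq.~(\ref{eq:formula}) contains $H(E|B)$,
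whereas a union bound over all inputs would give $H(A)$.

\section{Proofs of Main Results}
\label{sec:proofs}

\subsection{Proof of Direct Part of Theorem \ref{thm:rate}}
\label{sec:direct}

It suffices to show that every $R>R^*(q)$ is $(q,0)$-achievable. The next lemma
turns the two terms of Eq.~(\ref{eq:formula}) into statements that hold for all
inputs.

\begin{lemma}
\label{lem:proj}
Let $R>R^*(q)$. There are projectors $P_n$ on $B^{\otimes n}$ and $Q_n$ on
$E^{\otimes n}$, and operators
$\tilde V_n:A^{\otimes n}\to B^{\otimes n}\otimes E^{\otimes n}$, such that
\begin{align}
\max[k_n\rank P_n,\ \rank Q_n]&\le\poly(n)e^{nR},\label{eq:p1}\\
\|(P_n^\perp\otimes Q_n^\perp)V^{\otimes n}\|&\to0,\label{eq:p2}\\
\|V^{\otimes n}-\tilde V_n\|&\to0,\label{eq:p3}\\
\|\Tr_{E^{\otimes n}}\tilde V_n\tilde V_n^\dagger\|&\le\poly(n)e^{nR}.
\label{eq:p4}
\end{align}
\end{lemma}
\begin{IEEEproof}
The proof is in Appendix \ref{app:proj}.
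\end{IEEEproof}

Let
\[
W_0=(I\otimes Q_n)V^{\otimes n},\qquad W_1=(P_n\otimes Q_n^\perp)\tilde V_n,
\]
and let $\cM^{(i)}(\rho)=\Tr_{E^{\otimes n}}W_i\rho W_i^\dagger$. We have
\[
V^{\otimes n}-W_0-W_1=(P_n^\perp\otimes Q_n^\perp)V^{\otimes n}
+(P_n\otimes Q_n^\perp)(V^{\otimes n}-\tilde V_n),
\]
whose norm tends to zero by Eqs.~(\ref{eq:p2}) and (\ref{eq:p3}). Since
$Q_nQ_n^\perp=0$, the cross terms between $W_0$ and $W_1$ vanish under the
partial trace. Thus Eq.~(\ref{eq:stinespring}) gives
\[
d_{k_n}(\cM^{(0)}+\cM^{(1)},\cN^{\otimes n})\to0 .
\]

The first map satisfies $\kappa(\cM^{(0)})\le\rank Q_n$. The second map is zero
if $P_n=0$. Otherwise we regard it as a map whose output space is the range of
$P_n$. It satisfies
\[
\cM^{(1)}(I)\le P_n\big(\Tr_{E^{\otimes n}}\tilde V_n\tilde V_n^\dagger\big)P_n,
\]
and $\|W_1\|^2\le2$ for large $n$. By Eqs.~(\ref{eq:p1}) and (\ref{eq:p4}), its
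parameter $\Lambda$ for $k=k_n$ is at most $\poly(n)e^{nR}$. Let $\hat\cM^{(1)}$
be given by Corollary \ref{cor:tr} with $\varepsilon=1/n$. Then
$\mathcal L_n=\cM^{(0)}+\hat\cM^{(1)}$ satisfies
\[
\kappa(\mathcal L_n)\le\poly(n)e^{nR},\qquad
d_{k_n}(\mathcal L_n,\cN^{\otimes n})\to0 .
\]

It remains to make the map trace preserving. Write
$\mathcal L_n(\rho)=\Tr_{E'}W\rho W^\dagger$ with $|E'|=\kappa(\mathcal L_n)$.
Comparing traces gives
$\|W^\dagger W-I\|\le2d_{k_n}(\mathcal L_n,\cN^{\otimes n})\to0$. Hence, for
large $n$, $W(W^\dagger W)^{-1/2}$ is an isometry, and its distance from $W$
tends to zero. Let $\cN_n$ be the channel defined by this isometry. By
Eq.~(\ref{eq:stinespring}), it satisfies Eqs.~(\ref{eq:def-error}) and
(\ref{eq:def-rate}) with $\varepsilon=0$. \hfill\IEEEQED

\subsection{Proof of Converse Part of Theorem \ref{thm:rate}}
\label{sec:converse}

Let $\cN_n$ satisfy Eq.~(\ref{eq:def-error}) with $\varepsilon<1$, and write
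$r_n=\kappa(\cN_n)$ and $\varepsilon_n=d_{k_n}(\cN_n,\cN^{\otimes n})$. Fix
$\rho$ and $\delta>0$. For $X\in\{A,B,E\}$, let $\rho_X$ be the state of $X$ when
the input is $\rho$, and let $T_X$ be the typical projector of
$\rho_X^{\otimes n}$. It commutes with $\rho_X^{\otimes n}$ and satisfies
\[
\Tr T_X\rho_X^{\otimes n}\to1,\qquad
\|T_X\rho_X^{\otimes n}\|\le e^{-n(H(X)-\delta)},\qquad
\Tr T_X\le e^{n(H(X)+\delta)} .
\]
We prove that
\begin{align}
\liminf_{n\to\infty}\frac1n\log r_n&\ge H(E|B)-2\delta,\label{eq:c1}\\
\liminf_{n\to\infty}\frac1n\log r_n&\ge\min[H(E),H(B)+q]-\delta.\label{eq:c2}
\end{align}
Since $\rho$ and $\delta$ are arbitrary, these bounds imply the converse.

\paragraph{Proof of Eq.~(\ref{eq:c1})}
Let $W:A^{\otimes n}\to B^{\otimes n}\otimes\CC^{r_n}$ be an isometry for $\cN_n$.
We have
$\rho^{\otimes n}\le T_A^\perp\rho^{\otimes n}+e^{-n(H(A)-\delta)}I$ and
$WW^\dagger\le I$. Therefore
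\begin{align*}
1-\varepsilon_n-o(1)&\le\Tr T_B\,\cN_n(\rho^{\otimes n})\\
&\le o(1)+e^{-n(H(A)-\delta)}\Tr(T_B\otimes I)WW^\dagger\\
&\le o(1)+r_ne^{-n(H(E|B)-2\delta)} .
\end{align*}
As $\limsup\varepsilon_n<1$, Eq.~(\ref{eq:c1}) follows.

\paragraph{Proof of Eq.~(\ref{eq:c2})}
We use the purity computation for random pure states, which goes back to Lubkin
\cite{lubkin}. Let $g$ be a circularly symmetric complex Gaussian vector in
$\CC^{k_n}\otimes A^{\otimes n}$ with covariance
$(I/k_n)\otimes\rho^{\otimes n}$. Put
\[
\phi=(I\otimes V^{\otimes n})g,\qquad T=I\otimes T_B\otimes T_E,\qquad
\sigma=\Tr_{E^{\otimes n}}T\phi\phi^\dagger T .
\]
Then $\E\|g\|^2=1$ and $\E\|T^\perp\phi\|^2\to0$.

Let $\omega=\E\,T\phi\phi^\dagger T$. Denote its marginal on
$\CC^{k_n}\otimes B^{\otimes n}$ by $\omega_1$, and its marginal on
$E^{\otimes n}$ by $\omega_2$. Both have trace at most one, and
\[
\omega_1\le(I/k_n)\otimes T_B\rho_B^{\otimes n},\qquad
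\omega_2\le T_E\rho_E^{\otimes n}.
\]
Writing $m=\min[H(E),H(B)+q]$, we obtain from Wick's formula
\[
\E\|\sigma\|_2^2=\Tr\omega_1^2+\Tr\omega_2^2\le2e^{-n(m-\delta)} .
\]

Let $\Pi$ be the projector onto the support of $(\id\otimes\cN_n)(gg^\dagger)$.
Its rank is at most $r_n$. For every value of $g$, the definition of
$\varepsilon_n$ gives $\|(\Pi\otimes I)\phi\|^2\ge(1-\varepsilon_n)\|g\|^2$. On
the other hand,
\[
\|(\Pi\otimes I)T\phi\|^2=\Tr\Pi\sigma\le\sqrt{r_n}\,\|\sigma\|_2 .
\]
By the triangle inequality in $L^2$,
\[
\sqrt{1-\varepsilon_n}\le\big(2r_ne^{-n(m-\delta)}\big)^{1/4}+o(1),
\]
which proves Eq.~(\ref{eq:c2}). \hfill\IEEEQED

\subsection{Proof of Theorem \ref{thm:unitary}}
\label{sec:unitary}

A mixture of $M$ unitaries has Kraus rank at most $M$, so the converse follows
from Theorem \ref{thm:rate}. For the direct part we use random coding. Assume
that $p(u)>0$ for all $u$, and take $V=\sum_u\sqrt{p(u)}\,U_u\otimes|u\rangle$.
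Apply Lemma \ref{lem:proj} with a rate $R'$ such that $R^*(q)<R'<R$.

From now on, $u$ denotes a random sequence with distribution $p^n$. On
$\CC^{k_n}\otimes A^{\otimes n}$, put
\[
K_u=I\otimes U_{u_1}\otimes\cdots\otimes U_{u_n},\qquad P=I\otimes P_n,\qquad
\bar V=I\otimes V^{\otimes n}.
\]
Let $s=\max[1,\rank P,\rank Q_n]\le\poly(n)e^{nR'}$, and let $\eta_n\to0$ be the
norm in Eq.~(\ref{eq:p2}). Draw $M=\lceil e^{nR}\rceil$ independent copies of
$u$, and let $\hat\E$ denote the average over these samples. It suffices to show
that
\begin{equation}
\label{eq:goal}
\E\max_{\|\psi\|=1}\big\|(\hat\E-\E)[K_u\psi\psi^\dagger K_u^\dagger]\big\|_1\to0 .
\end{equation}
Note that $\poly(n)s/M\to0$, and that all dimensions below are $e^{O(n)}$.

Define
\[
a_u=Q_n|u\rangle/\sqrt{p^n(u)},\qquad F_u=(P^\perp\otimes a_u^\dagger)\bar V .
\]
Then $\E\|a_u\|^2=\rank Q_n\le s$, and
\[
\E(P^\perp K_u-F_u)^\dagger(P^\perp K_u-F_u)
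=\bar V^\dagger(P^\perp\otimes Q_n^\perp)\bar V\le\eta_n^2I .
\]
The operator $\E K_u^\dagger PK_u$ has trace at most $s$. So its spectral
projector $S$ for the eigenvalues above $1/n$ has rank at most $ns$. Put
\[
L_u=PK_uS,\qquad
\Delta_u=K_u-L_u-F_u=PK_uS^\perp+(P^\perp K_u-F_u).
\]
Then $\|\E\Delta_u^\dagger\Delta_u\|\le2/n+2\eta_n^2\to0$.

Let $\chi_u$ be the indicator of the event $\|a_u\|^2\le ns$. By Markov's
inequality, this event fails with probability at most $1/n$. Hence inserting the
factor $\chi_u$ in Eq.~(\ref{eq:goal}) changes the left side by at most $2/n$.
With $\rho=\psi\psi^\dagger$, we have
\[
K_u\rho K_u^\dagger=L_u\rho L_u^\dagger
+\big(F_u\rho K_u^\dagger+L_u\rho F_u^\dagger\big)
+\big(\Delta_u\rho K_u^\dagger+L_u\rho\Delta_u^\dagger\big).
\]
We bound the three groups separately, uniformly in $\psi$.

\paragraph{Terms containing $\Delta_u$}
Since $K_u$ and $L_u$ are contractions, each of these terms contributes at most
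\[
\|\hat\E\chi_u\Delta_u^\dagger\Delta_u\|^{1/2}
+\|\E\Delta_u^\dagger\Delta_u\|^{1/2}.
\]
We have $\chi_u\|\Delta_u\|^2\le9ns$. The matrix Chernoff inequality
\cite[Theorem 5.1.1]{tropp} states that independent positive $D\times D$ matrices
$X_i$ of norm at most $b$ satisfy
$\E\|\sum_iX_i\|\le2\|\sum_i\E X_i\|+b\log D$. Thus
\[
\E\|\hat\E\chi_u\Delta_u^\dagger\Delta_u\|
\le2\|\E\Delta_u^\dagger\Delta_u\|+\poly(n)s/M\to0 .
\]

\paragraph{Terms containing $F_u$}
Let $J_u$ be $K_u$ or $L_u$, and let $\phi=(P^\perp\otimes I)\bar V\psi$. Up to
taking the adjoint, the term in question is
\[
\chi_uF_u\rho J_u^\dagger
=\Tr_{E^{\otimes n}}\big[\phi\,\big((\chi_uJ_u\otimes a_u)\psi\big)^\dagger\big].
\]
The vector $\phi$ does not depend on $u$, and $\|\phi\|\le1$. So the contribution
is at most $\|(\hat\E-\E)[\chi_uJ_u\otimes a_u]\|$. By the matrix Bernstein
inequality \cite[Theorem 6.1.1]{tropp}, the average of $M$ independent centered
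$D_1\times D_2$ matrices of norm at most $b$ has expected norm at most
$Cb\log(D_1+D_2)/\sqrt M$. Here $b=2\sqrt{ns}$, so the expectation tends to zero.

\paragraph{The term $L_u\rho L_u^\dagger$}
Let $f(\psi)=\|(\hat\E-\E)[\chi_uL_u\rho L_u^\dagger]\|_1$. We may assume that
$S\ne0$ and restrict $\psi$ to the range of $S$. The operator inside the norm is
supported on the range of $P$. Hence, for fixed $\psi$, comparison with the
Hilbert--Schmidt norm gives $\E f(\psi)\le\sqrt{s/M}$. Changing one sample changes
$f(\psi)$ by at most $2/M$. By McDiarmid's inequality,
\[
\Pr\big\{f(\psi)>\sqrt{s/M}+t\big\}\le e^{-Mt^2/2}.
\]
The unit sphere of the range of $S$ has a $1/4$-net with at most $9^{2ns}$
points. If $\|\psi-\psi'\|\le1/4$, then $\psi\psi^\dagger-\psi'\psi'^\dagger$ is a
real combination of pure states whose coefficients have absolute sum at most
$1/2$. So the maximum of $f$ over the sphere is at most twice its maximum over
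the net. A union bound now gives $\E\max_\psi f(\psi)\le C\sqrt{ns/M}\to0$.

This proves Eq.~(\ref{eq:goal}). \hfill\IEEEQED

\subsection{Proof of Theorem \ref{thm:one-shot}}
\label{sec:one-shot}

\paragraph{Upper bound}
Since $\kappa(\cN)\le|A||B|$, it suffices to reach the Kraus rank
$r_0=C_1k(|A|+|B|)/\varepsilon^2$ for a large universal constant $C_1$. Start
from $\cM=\cN$. While $r=\kappa(\cM)>r_0$, apply Lemma \ref{lem:walk} to the
seminorm $\varphi_{\rm rel}$ of $\cM$ and to
\[
\cF=\Big\{Y:\ \sum_{j,l}Y_{jl}K_l^\dagger K_j=0,\ \ \cM_Y(I)=0\Big\},
\]
and replace $\cM$ by $\cM_{I+Y}$. The codimension of $\cF$ is at most
$|A|^2+|B|^2\le r^2/8$. The two constraints ensure that the new map is trace
preserving and has the same value at $I$.

By Lemma \ref{lem:rel}, a step at rank $r_i$ satisfies Eq.~(\ref{eq:rel}) with
$\eta_i=C\sqrt{k(|A|+|B|)/r_i}$. The ranks $r_i$ exceed $r_0$ and satisfy
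$r_{i+1}\le3r_i/4$, so $\sum_i\eta_i\le\varepsilon/2$ when $C_1$ is large. Then
$\prod_i(1+\eta_i)\le1+\varepsilon$ and $\prod_i(1-\eta_i)\ge1-\varepsilon$, which
gives Eq.~(\ref{eq:order}).

\paragraph{Lower bound}
Let $a=\min[|A|,|B|]$ and $b=\max[|A|,|B|]$. We may assume that $k\le a$, because
$r^*=ab$ for all $k\ge a$, and Eq.~(\ref{eq:order}) for one value of $k$ implies it
for the smaller values. Let $\hat K_1,\ldots,\hat K_r$ be Kraus operators of
$\hat\cN$. Regard them as vectors in $\CC^a\otimes\CC^b$, and put
\[
J=|B|\sum_j|\hat K_j\rangle\langle\hat K_j|,\qquad \Delta=J-I .
\]
For $\psi=\sum_i|i\rangle\otimes\psi_i$ and $y=\sum_i|i\rangle\otimes y_i$, we have
$y^\dagger(I\otimes K)\psi=\Tr X^\dagger K$ with $X=\sum_iy_i\psi_i^\dagger$. The
Kraus operators of $\cN$ are the matrix units divided by $\sqrt{|B|}$. Thus
Eq.~(\ref{eq:order}) says that $|\langle X|\Delta|X\rangle|\le\varepsilon$ for every
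unit vector $X$ of Schmidt rank at most $k$. Consequently, for every
$k$-dimensional subspace $S$ of $\CC^a$, the compression of $\Delta$ to
$S\otimes\CC^b$ has operator norm at most $\varepsilon$. Its squared
Hilbert--Schmidt norm is then at most $\varepsilon^2kb$.

View $\Delta$ as an $a\times a$ array of $b\times b$ blocks. If $k\ge2$, let $S$ be
spanned by $k$ random coordinates. Each block is retained with probability at
least $k^2/(2a^2)$. If $k=1$, polarization shows that each block has operator norm
at most $2\varepsilon$. In both cases,
\[
\|\Delta\|_2^2\le4\varepsilon^2a^2b/k .
\]
Summing over a product basis gives $\Tr J\ge ab/2$. If $r>ab/4$, there is nothing
to prove. Otherwise, the projector $\Pi$ onto the support of $J$ satisfies
\[
ab/4\le\Tr\Pi\Delta\le\sqrt r\,\|\Delta\|_2 .
\]
Hence $r\ge kb/(64\varepsilon^2)\ge r^*/128$. \hfill\IEEEQED

\section{Conclusion}
\label{sec:conclusion}

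We determined the optimal rate of the environment for simulating any quantum
channel against a reference system of any rate. We also determined the worst
case Kraus rank for a single use up to a constant factor.

Our constructions are probabilistic, and explicit ones remain to be found. We do
not know whether the logarithmic factor in the channel dependent bound of
Corollary \ref{cor:tr} can be removed. It has no effect on the three theorems.

\appendix

\subsection{Proof of Lemma \ref{lem:walk}}
\label{app:walk}

Let $T=16r$ and $\gamma=4/r$, and let $G_0,\ldots,G_{T-1}$ be independent copies
of $G$. We define $Y_t\in\cF$ with $\|Y_t\|\le1$, starting from $Y_0=0$. Let $U_t$
be the span of the eigenvectors of $Y_t$ with eigenvalues in $(-1,1)$. We call
time $t$ \emph{active} if $\dim U_t\ge r/2$. At an inactive time, set
$Y_{t+1}=Y_t$.

At an active time, the elements of $\cF$ supported on $U_t$ form a subspace of
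dimension at least $r^2/4-r^2/8=r^2/8$. Let $Z_t$ be the orthogonal projection of
$G_t$ onto this subspace. Let $s_t$ be the largest $s\in[0,\gamma]$ such that
$\|Y_t+sZ_t\|\le1$ and $\|Y_t-sZ_t\|\le1$, and set
\[
Y_{t+1}=Y_t+s_tZ_t .
\]
The matrix is unchanged on $U_t^\perp$, so $U_{t+1}\subset U_t$. Given the past,
$Z_t$ is symmetric and $s_t$ is an even function of $Z_t$. In particular, $Y_t$ is
a martingale.

We first show that the probability $p$ that time $T$ is active is at most $1/2$.
Call an active step \emph{short} if $s_t<\gamma$. In a short step, at least one of
$Y_t\pm s_tZ_t$ has an eigenvalue $\pm1$ on $U_t$. By symmetry, the probability
that $\dim U_t$ decreases at step $t$ is at least half the probability that the
step is short. Hence the expected number of short steps is at most $2r$.

At an active time, $\|Z_t\|_2^2$ is conditionally chi-squared with at least
$r^2/8$ degrees of freedom. The median of such a variable is at least a quarter of
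its mean, so $\|Z_t\|_2^2\ge r^2/32$ with conditional probability at least $1/2$.
Each time $t<T$ is active with probability at least $p$. Therefore
\[
r\ge\E\|Y_T\|_2^2=\sum_{t<T}\E\|Y_{t+1}-Y_t\|_2^2
\ge\gamma^2\,\frac{r^2}{32}\left(\frac{Tp}{2}-2r\right)=4rp-r,
\]
and $p\le1/2$.

Next we bound $\E\varphi(Y_T)$. For a convex function $f$, the sum
$f(Y+sZ)+f(Y-sZ)$ is nondecreasing in $s\ge0$. Given the past, $G_t-Z_t$ is
centered and independent of $Z_t$. These two facts and Jensen's inequality give,
at an active time,
\[
\E[f(Y_{t+1})\mid\text{past}]\le\E[f(Y_t+\gamma Z_t)\mid\text{past}]
\le\E[f(Y_t+\gamma G_t)\mid\text{past}].
\]
At an inactive time, the inequality between the outer terms is Jensen's
inequality. Apply it with $f(Y)=\E\varphi(Y+\gamma\sqrt{T-t-1}\,G)$ for
$t=T-1,\ldots,0$. This yields
\[
\E\varphi(Y_T)\le\gamma\sqrt T\,\E\varphi(G)=\frac{16}{\sqrt r}\,\E\varphi(G).
\]

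Since $p\le1/2$, there is an outcome in which time $T$ is inactive and
$\varphi(Y_T)\le32r^{-1/2}\E\varphi(G)$. In this outcome, more than $r/2$
eigenvalues of $Y_T$ are $\pm1$. So one of $Y_T$ and $-Y_T$ has more than $r/4$
eigenvalues equal to $-1$, and we take it as $Y$. \hfill\IEEEQED

\subsection{Proof of Lemma \ref{lem:rel}}
\label{app:rel}

Let $D=2k(|A|+|B|)$. The real and imaginary parts of the coordinates of
$\Psi(\psi)^\dagger y$ are quadratic polynomials in the $D$ real coordinates of
$(\psi,y)$. Let $\mathcal S\subset\CC^r=\mathbb R^{2r}$ be the set of the
normalized nonzero values of this map. We bound the packing numbers of
$\mathcal S$ by the sampling argument that Dudley \cite{dudley} used for
Vapnik--Chervonenkis classes. This argument uses only signs, which are not
affected by the normalization.

We need Warren's theorem \cite{warren}: if $m\ge D$, then $m$ real polynomials of
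degree at most two in $D$ variables realize at most $(8em/D)^D$ sign vectors in
$\{-1,1\}^m$.

Let $w_1,\ldots,w_N\in\mathcal S$ have pairwise distances at least
$\delta\in(0,2]$. We claim that
\begin{equation}
\label{eq:packing}
\log N\le2D\log(200/\delta).
\end{equation}
Put $t=(\log N)/D$. We may assume that $t\ge1$. A Gaussian real linear form takes
opposite signs at $w_i$ and $w_j$ with probability at least $\delta/\pi$. Let
$m=\lceil(2\pi/\delta)\log N\rceil$, so that $D\le m\le9tD/\delta$. Since
$\binom N2e^{-m\delta/\pi}<1$, there are $m$ linear forms that vanish at none of
the $w_i$ and give them distinct sign vectors. Composing these forms with the
quadratic map and applying Warren's theorem, we obtain
\[
e^t\le8em/D\le200t/\delta .
\]
As $t\le e^{t/2}$, Eq.~(\ref{eq:packing}) follows.

The Gaussian process $w\mapsto w^\dagger Gw$ on $\mathcal S$ has unit variance. Its
increments have standard deviation
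$\|ww^\dagger-w'w'^\dagger\|_2\le2\|w-w'\|$. Dudley's entropy integral
\cite[Theorem 8.1.3]{vershynin} therefore gives
\[
\E\sup_{w\in\mathcal S}|w^\dagger Gw|
\le1+C\int_0^2\sqrt{D\log(200/\delta)}\,d\delta\le C\sqrt D .
\]
\hfill\IEEEQED

\subsection{Proof of Lemma \ref{lem:tr}}
\label{app:tr}

Let $\ell=\log(2k|A||B|)$ and $\nu=\|\cM(I)\|$. In this proof, $m$ ranges over the
powers of two with $1\le m\le k|B|$. There are at most $2\ell$ such values.

We first split the output into layers. Fix a unit vector $\psi$, and write
$\Psi=\Psi(\psi)$ and $Z=\Psi G\Psi^\dagger$. Order the eigenvectors of
$\Psi\Psi^\dagger$ by decreasing eigenvalue. Let $P_m$ project onto those with
indices in $[m,2m)$, and let $Q_m$ project onto those with indices at least $m$.
Since $\Tr\Psi\Psi^\dagger\le4$, we have $\|Q_m\Psi\|^2\le4/m$. The matrix $Z$ is
Hermitian and $Z=\sum_m(P_mZQ_m+Q_{2m}ZP_m)$, so
\[
\|Z\|_1\le2\sum_m\|P_mZQ_m\|_1 .
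\]
The rank of $P_mZQ_m$ is at most $m$. Its singular value decomposition gives
$m\times k|B|$ contractions $U_1=U_1P_m$ and $U_2=U_2Q_m$ with
$\|P_mZQ_m\|_1=\Tr U_1ZU_2^\dagger$. Both $U_1\Psi$ and $U_2\Psi$ belong to the
deterministic set
\[
\mathcal X_m=\big\{U\Psi(\psi):\ U\text{ is an }m\times k|B|\text{ contraction},\
\|\psi\|=1,\ \|U\Psi(\psi)\|^2\le4/m\big\}.
\]
Consequently,
\begin{equation}
\label{eq:layers}
\E\varphi_{\rm tr}(G)\le2\sum_m\E\sup_{X_1,X_2\in\mathcal X_m}
\re\Tr GX_2^\dagger X_1 .
\end{equation}

We next compare each layer with a linear process. The variance of an increment of
the process in Eq.~(\ref{eq:layers}) is at most
\[
\|X_2^\dagger X_1-X_2'^\dagger X_1'\|_2^2
\le\frac8m\big(\|X_1-X_1'\|_2^2+\|X_2-X_2'\|_2^2\big).
\]
Let $\Gamma$ and $\Gamma'$ be independent $r\times m$ matrices whose entries have
independent standard Gaussian real and imaginary parts. The right side above is
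the variance of the corresponding increment of
$\sqrt{8/m}\,\re\Tr(X_1\Gamma+X_2\Gamma')$. By the Sudakov--Fernique inequality
\cite[Theorem 7.2.11]{vershynin}, the centered Gaussian process with the larger
increments has the larger expected supremum. Since $\|U\|_2\le\sqrt m$, the $m$th
expectation in Eq.~(\ref{eq:layers}) is at most
\[
2\sqrt{8/m}\ \E\sup_{X\in\mathcal X_m}\re\Tr X\Gamma
\le2\sqrt8\ \E\max_{\|\psi\|=1}\|\Psi(\psi)\Gamma\|_2
=2\sqrt8\ \E\|\Theta\|,
\]
where
\[
\Theta=\sum_{j,i}\Gamma_{ji}K_j\otimes|i\rangle:\ A\to B\otimes\CC^m .
\]

Finally, a centered Gaussian $D_1\times D_2$ matrix $\Theta$ satisfies
$\E\|\Theta\|\le\sqrt{2v\log(D_1+D_2)}$, where
$v=\max[\|\E\Theta^\dagger\Theta\|,\|\E\Theta\Theta^\dagger\|]$
\cite[Theorem 4.1.1]{tropp}. In our case,
\[
\E\Theta^\dagger\Theta=2m\sum_jK_j^\dagger K_j\le8mI,\qquad
\E\Theta\Theta^\dagger=2\cM(I)\otimes I\le2\nu I,
\]
and $\log(|A|+m|B|)\le2\ell$. Thus $\E\|\Theta\|\le C\sqrt{\ell(k|B|+\nu)}$. Summing
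over $m$ proves the lemma. \hfill\IEEEQED

\subsection{Proof of Lemma \ref{lem:proj}}
\label{app:proj}

For a space $X$, let $\Pi^X_\lambda$ be the isotypic projectors of the permutation
action on $X^{\otimes n}$. They are indexed by the partitions $\lambda$ of $n$ into
at most $|X|$ parts, of which there are at most $\poly(n)$. They are mutually
orthogonal, sum to the identity, and commute with the permutations and with every
permutation invariant operator. Let $H_\lambda$ be the Shannon entropy of
$\lambda/n$. We write $\Pi^X_{\le t}$ for the sum of the $\Pi^X_\lambda$ with
$H_\lambda\le t$, and similarly for other inequalities. We use three known facts.

\begin{enumerate}
\item[(a)] We have $\Tr\Pi^X_\lambda\le\poly(n)e^{nH_\lambda}$, and the irreducible
representation $\lambda$ of the symmetric group has dimension at least
$e^{nH_\lambda}/\poly(n)$ \cite{hayashi-matsumoto,christandl-mitchison}. By Schur's
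lemma, every permutation invariant $Z\ge0$ thus satisfies
$\|\Pi^X_\lambda Z\|\le\poly(n)e^{-nH_\lambda}\Tr Z$.

\item[(b)] For every $\delta>0$, there is $\gamma>0$ such that every state $\sigma$
on $X$ satisfies
\[
\sum_{\lambda:\,|H_\lambda-H(\sigma)|>\delta}\Tr\Pi^X_\lambda\sigma^{\otimes n}
\le\poly(n)e^{-\gamma n}.
\]
This follows from the spectrum estimation bound
\cite{keyl-werner,hayashi-matsumoto} and the uniform continuity of the entropy.

\item[(c)] Every permutation invariant $Z\ge0$ on $X^{\otimes n}$ satisfies
$\|Z\|\le\poly(n)\max_\sigma\Tr Z\sigma^{\otimes n}$. Indeed, the normalized
projector onto its top eigenspace is a permutation invariant state, and any such
state is at most $\poly(n)$ times a mixture of the states $\sigma^{\otimes n}$
\cite{ckr}.
\end{enumerate}

Let $\delta=(R-R^*(q))/2$, and define
\[
P_n=\Pi^B_{\le R-q},\qquad Q_n=\Pi^E_{\le R},\qquad
\tilde V_n=\sum_\lambda\big(\Pi^B_{\ge H_\lambda-R}\otimes I\big)
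V^{\otimes n}\,\Pi^A_\lambda .
\]
Eq.~(\ref{eq:p1}) follows from (a).

\paragraph{Proof of Eq.~(\ref{eq:p2})}
The operator $Z=(V^{\otimes n})^\dagger(P_n^\perp\otimes Q_n^\perp)V^{\otimes n}$ is
permutation invariant. For every input $\rho$, with output marginals $\rho_B$ and
$\rho_E$, we have
\[
\Tr Z\rho^{\otimes n}\le
\min\big[\Tr P_n^\perp\rho_B^{\otimes n},\ \Tr Q_n^\perp\rho_E^{\otimes n}\big].
\]
By Eq.~(\ref{eq:formula}), either $H(B)\le R-q-2\delta$ or $H(E)\le R-2\delta$. So
(b) shows that the minimum is exponentially small, uniformly in $\rho$. By (c),
$\|Z\|$ is exponentially small as well.

\paragraph{Proof of Eq.~(\ref{eq:p3})}
We have $V^{\otimes n}-\tilde V_n=\sum_\lambda D_\lambda$, where
$D_\lambda=(\Pi^B_{<H_\lambda-R}\otimes I)V^{\otimes n}\Pi^A_\lambda$. The operator
$D_\lambda^\dagger D_\lambda$ is permutation invariant. Since
$\Pi^A_\lambda\rho^{\otimes n}\Pi^A_\lambda\le\rho^{\otimes n}$,
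\[
\Tr D_\lambda^\dagger D_\lambda\rho^{\otimes n}\le
\min\big[\Tr\Pi^A_\lambda\rho^{\otimes n},\
\Tr\Pi^B_{<H_\lambda-R}\,\rho_B^{\otimes n}\big].
\]
If $H_\lambda>H(A)+\delta$, the first entry is exponentially small by (b).
Otherwise, $H(E|B)\le R-2\delta$ gives $H_\lambda-R\le H(B)-\delta$, and the second
entry is exponentially small by (b). These bounds are uniform in $\rho$ and
$\lambda$. We apply (c) and sum over the polynomially many $\lambda$.

\paragraph{Proof of Eq.~(\ref{eq:p4})}
The projectors $\Pi^A_\lambda$ are mutually orthogonal, and
$\cN^{\otimes n}(\Pi^A_\lambda)$ is permutation invariant. Hence
\[
\Tr_{E^{\otimes n}}\tilde V_n\tilde V_n^\dagger
=\sum_\lambda\ \sum_{\mu:\,H_\mu\ge H_\lambda-R}
\Pi^B_\mu\,\cN^{\otimes n}(\Pi^A_\lambda).
\]
By (a), each summand has norm at most
$\poly(n)e^{n(H_\lambda-H_\mu)}\le\poly(n)e^{nR}$, and there are polynomially many
summands. \hfill\IEEEQED

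\begin{thebibliography}{99}

\bibitem{amtw}
A.~Ambainis, M.~Mosca, A.~Tapp, and R.~de Wolf, ``Private quantum channels,''
in \emph{Proc. 41st IEEE FOCS}, 2000.

\bibitem{hlsw}
P.~Hayden, D.~Leung, P.~W. Shor, and A.~Winter, ``Randomizing quantum states:
Constructions and applications,'' \emph{Commun. Math. Phys.}, vol.~250, 2004.

\bibitem{aubrun}
G.~Aubrun, ``On almost randomizing channels with a short Kraus decomposition,''
\emph{Commun. Math. Phys.}, vol.~288, 2009.

\bibitem{desrosiers}
S.~P. Desrosiers and F.~Dupuis, ``Quantum entropic security and approximate
quantum encryption,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.

\bibitem{lancien-majenz}
C.~Lancien and C.~Majenz, ``Weak approximate unitary designs and applications to
quantum encryption,'' \emph{Quantum}, vol.~4, 2020.

\bibitem{lancien-winter}
C.~Lancien and A.~Winter, ``Approximating quantum channels by completely positive
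maps with small Kraus rank,'' \emph{Quantum}, vol.~8, 2024, arXiv:1711.00697.

\bibitem{schumacher}
B.~Schumacher, ``Sending entanglement through noisy quantum channels,''
\emph{Phys. Rev. A}, vol.~54, 1996.

\bibitem{lovett-meka}
S.~Lovett and R.~Meka, ``Constructive discrepancy minimization by walking on the
edges,'' \emph{SIAM J. Comput.}, vol.~44, 2015.

\bibitem{talagrand}
M.~Talagrand, ``Embedding subspaces of $L_1$ into $\ell_1^N$,''
\emph{Proc. Amer. Math. Soc.}, vol.~108, 1990.

\bibitem{reis-rothvoss}
V.~Reis and T.~Rothvoss, ``Linear size sparsifier and the geometry of the operator
norm ball,'' in \emph{Proc. ACM-SIAM SODA}, 2020.

\bibitem{barvinok}
A.~I. Barvinok, ``Problems of distance geometry and convex properties of quadratic
maps,'' \emph{Discrete Comput. Geom.}, vol.~13, 1995.

\bibitem{steinberg-verdu}
Y.~Steinberg and S.~Verd\'u, ``Channel simulation and coding with side
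information,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, 1994.

\bibitem{han-verdu}
T.~S. Han and S.~Verd\'u, ``Approximation theory of output statistics,''
\emph{IEEE Trans. Inf. Theory}, vol.~39, 1993.

\bibitem{atif}
T.~A. Atif, S.~S. Pradhan, and A.~Winter, ``Quantum soft-covering lemma with
applications to rate-distortion coding, resolvability and identification via
quantum channels,'' \emph{Int. J. Quantum Inf.}, vol.~22, 2024.

\bibitem{faist}
P.~Faist, M.~Berta, and F.~G.~S.~L. Brand\~ao, ``Thermodynamic implementations of
quantum processes,'' \emph{Commun. Math. Phys.}, vol.~384, 2021.

\bibitem{lubkin}
E.~Lubkin, ``Entropy of an $n$-system from its correlation with a
$k$-reservoir,'' \emph{J. Math. Phys.}, vol.~19, 1978.

\bibitem{tropp}
J.~A. Tropp, ``An introduction to matrix concentration inequalities,''
\emph{Found. Trends Mach. Learn.}, vol.~8, 2015.

\bibitem{dudley}
R.~M. Dudley, ``Central limit theorems for empirical measures,''
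\emph{Ann. Probab.}, vol.~6, 1978.

\bibitem{warren}
H.~E. Warren, ``Lower bounds for approximation by nonlinear manifolds,''
\emph{Trans. Amer. Math. Soc.}, vol.~133, 1968.

\bibitem{vershynin}
R.~Vershynin, \emph{High-Dimensional Probability}. Cambridge University Press,
2018.

\bibitem{hayashi-matsumoto}
M.~Hayashi and K.~Matsumoto, ``Quantum universal variable-length source coding,''
\emph{Phys. Rev. A}, vol.~66, 2002.

\bibitem{christandl-mitchison}
M.~Christandl and G.~Mitchison, ``The spectra of quantum states and the Kronecker
coefficients of the symmetric group,'' \emph{Commun. Math. Phys.}, vol.~261, 2006.

\bibitem{keyl-werner}
M.~Keyl and R.~F. Werner, ``Estimating the spectrum of a density operator,''
\emph{Phys. Rev. A}, vol.~64, 2001.

\bibitem{ckr}
M.~Christandl, R.~K\"onig, and R.~Renner, ``Postselection technique for quantum
channels with applications to quantum cryptography,'' \emph{Phys. Rev. Lett.},
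vol.~102, 2009.

\end{thebibliography}

\end{document}
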